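\documentclass{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wloc}{W^s_{\mathrm{loc}}}

\title{A computer-free proof of the existence of blenders\\ in a H\'enon-like family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hammerlindl, McAlister and Tucker proved with computer assistance that a three-dimensional H\'enon-like map has a blender whenever its centre multiplier lies in $(1,1.712]$. We give a short proof that can be checked by hand. A single explicit family of curves serves for all parameters, and the argument covers the slightly larger range $(1,1.716]$.
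\end{abstract}

\section{Introduction}

Two curves in three-dimensional space can be separated by an arbitrarily small perturbation. Nevertheless, a hyperbolic set with one-dimensional stable manifolds may have a stable set that certain curves meet robustly. This phenomenon is called a \textit{blender}. Bonatti and D\'iaz introduced it to produce robust transitivity without uniform hyperbolicity \cite{BD96}.

A standard test case for finding blenders in explicit systems is the family
\begin{equation}\label{eq:original}
f(x,y,z)=(ax^2+by+c,\ x,\ \xi z+x).
\end{equation}
The purpose of this paper is to give an elementary proof of the following theorem. The terminology is recalled in Section~\ref{sec:background}.

\begin{theo}\label{theo:henon}
Consider \eqref{eq:original} with $(a,b,c)=(4,0.3,-2.375)$ and $1<\xi\le1.716$. Let $\Lambda$ be the maximal invariant set of $f$ in $\D=[-1,1]^2\times[-\frac1{\xi-1},\frac1{\xi-1}]$. Then $\Lambda$ is a transitive hyperbolic set with $\dim E^u=2$, and there is a hyperbolic blender for $f$ and $\Lambda$.
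\end{theo}

For $\xi\le1.712$ this is the theorem of Hammerlindl, McAlister and Tucker \cite[Theorem~1.2]{HMT}, who also verified a few larger values, up to $1.716$. They divide $(1,1.712]$ into one hundred intervals. On each interval a program generates tubes around polynomial curves, up to $140\,483$ of them, and checks their images by interval arithmetic. Earlier, Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski gave a computer-assisted proof for $\xi\in[1.01,1.125]$ \cite{CKOZ}. The analytic proofs that we know of concern smaller $b$ and narrow ranges of $\xi$: see \cite{DKS,DP} for $b$ near $0$ and $\xi\in(1.18,1.19)$, and \cite{HKOS} for $b=0.1$ and $\xi=1.185$.

Our proof follows the blender-horseshoe scheme of Bonatti and D\'iaz \cite[Section~3.2]{BD12}, which D\'iaz and P\'erez applied at $b=0$ \cite{DP}. In that scheme one considers curves passing between the stable manifolds of the two fixed points. The image of such a curve has two branches. One stays on the correct side of the first stable manifold, the other stays on the correct side of the second, and an overlap condition ensures that one branch does both.

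Two choices make the scheme work over the whole range. First, we replace the stable manifolds by inequalities at two prescribed points of the curve. Second, we distinguish curves in $\{y>0\}$ from curves in $\{y<0\}$. In $\{y<0\}$ our curves have $dz/dx\le0$, and the overlap is immediate. In $\{y>0\}$ we bound the product $y\,dz/dx$, and the overlap follows from one integral. Neither tubes nor a subdivision of the parameter range are needed.

In Section~\ref{sec:background} we give the definitions and establish the standard properties of $\Lambda$. In Section~\ref{sec:curves} we define the family of curves. In Section~\ref{sec:verif} we verify that it is a blender and prove Theorem~\ref{theo:henon}. Section~\ref{sec:discussion} comments on the constants and on the scope of the argument.

\section{Background, definitions and the hyperbolic set}\label{sec:background}

We use the definitions of \cite[Section~2]{HMT}, for discs of dimension one. A \textit{curve} is the image of a compact interval under a $C^1$ map. For a point $P$ of a hyperbolic set in $\D$, the local stable manifold $\Wloc(P)$ is the component of $W^s(P)\cap\D$ that contains $P$. The local stable manifold of the set is the union of those of its points.

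\begin{deff}\label{def:blender}
Let $\Gamma$ be a non-empty family of curves.
\begin{enumerate}
\item $\Gamma$ is a \textit{blender} for $f$ if $f$ has a $C^1$-neighbourhood $\F$ such that $g(\gamma)$ contains a member of $\Gamma$ whenever $g\in\F$ and $\gamma\in\Gamma$.
\item Let $\Lambda$ be a transitive hyperbolic set with $\dim E^u>1$. Then $\Gamma$ is a \textit{hyperbolic blender} for $f$ and $\Lambda$ if $f$ has a $C^1$-neighbourhood $\F$ such that $\gamma$ meets $\Wloc(\Lambda_g)$ whenever $g\in\F$ and $\gamma\in\Gamma$. Here $\Lambda_g$ is the continuation of $\Lambda$.
\end{enumerate}
\end{deff}

The first property may be checked separately on finitely many subfamilies whose union is $\Gamma$, since one can intersect the resulting neighbourhoods. This observation is the general criterion \cite[Theorem~1.1]{HMT}. We will not need it.

From now on we fix $\xi\in(1,1.716]$ and multiply all three coordinates by $4$. With $I=[-4,4]$ and $R=4/(\xi-1)$, the map and the box become
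\[
f(x,y,z)=(x^2+0.3y-9.5,\ x,\ \xi z+x),\qquad \D=I^2\times[-R,R].
\]
Note that $\xi R=R+4$. We also use the taller box $\Dh=I^2\times[-R-4,R+4]$.

Let $\F$ consist of the diffeomorphisms $g=f+(e_1,e_2,e_3)$ for which the $e_i$ and their first partial derivatives have absolute value less than $\epsilon$ on $\Dh$. The number $\epsilon<0.01$ will be decreased finitely many times. It depends only on $\xi$, as do the constants in $O(\epsilon)$. If $g\in\F$ and both $P=(x,y,z)$ and $g(P)$ lie in $\Dh$, then $4.3-\epsilon\le x^2\le14.7+\epsilon$, so
\begin{equation}\label{eq:x}
2<|x|<3.9.
\end{equation}

The next lemma is routine, and we prove it for completeness. We code orbits by a contraction on sequences, as in the theory of the anti-integrable limit \cite{AA,SM}. For hyperbolicity we use the cone criterion in its quadratic form (see \cite{W}, and \cite{L} for the idea): \textit{let $g$ be a diffeomorphism of $\mathbb R^d$, let $K$ be compact, and let $Q$ be a non-degenerate quadratic form with $k$ positive squares. If $Q(Dg(P)v)>Q(v)$ for all $P\in K$ and $v\ne0$, then the maximal invariant set in $K$ is hyperbolic with $\dim E^u=k$.}

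\begin{lemma}\label{lemma:horseshoe}
For $g\in\F$, the set $\Lambda_g=\bigcap_{n\in\mathbb Z}g^n(\D)$ is transitive and hyperbolic with $\dim E^u=2$, and it is the continuation of $\Lambda$. Every point whose forward $g$-orbit stays in $\D$ belongs to $\Wloc(\Lambda_g)$.
\end{lemma}

\begin{proof}
Let $\theta=\xi^2-1$ and $Q(v)=v_1^2-v_2^2+\theta v_3^2$. At a point with $|x|\ge2$,
\begin{align*}
Q(Df\,v)-Q(v)&=(2xv_1+0.3v_2)^2-3v_1^2+v_2^2+(\xi v_1+\theta v_3)^2\\
&\ge5v_1^2+0.9v_2^2+(\xi v_1+\theta v_3)^2,
\end{align*}
where we used $(\alpha+\beta)^2\ge\alpha^2/2-\beta^2$. The last form is positive definite. Hence, for small $\epsilon$, the criterion applies to $g$ on $\D\cap\{|x|\ge2\}$. This set contains $\Lambda_g$ by \eqref{eq:x}, which proves hyperbolicity.

Given signs $\omega\in\{+,-\}^{\mathbb Z}$, define an operator $T$ on sequences of points $P_n=(x_n,y_n,z_n)$ in $\D_0=\D\cap\{|x|\le3.9\}$ by
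\[
(TP)_n=\begin{pmatrix}
\omega_n\sqrt{9.5+x_{n+1}-0.3y_n-e_1(P_n)}\\[1mm]
x_{n-1}+e_2(P_{n-1})\\[1mm]
\bigl(z_{n+1}-x_n-e_3(P_n)\bigr)/\xi
\end{pmatrix}.
\]
The square root lies in $(2,3.9)$, and $(TP)_n$ lies in the interior of $\D_0$. By \eqref{eq:x}, the fixed points of $T$ are exactly the $g$-orbits in $\D$ for which $x_n$ has sign $\omega_n$. Use the norm $\max\{|x|,\frac12|y|,\frac{\xi-1}2|z|\}$. The three weighted components of $T$ have Lipschitz constants at most $0.4$, $\frac12$ and $\frac{\xi+1}{2\xi}$, up to $O(\epsilon)$. So there is $\kappa<1$ such that
\[
\|(TP)_n-(TP')_n\|\le\kappa\max_{|j-n|\le1}\|P_j-P'_j\|.
\]
Thus each $\omega$ is realised by exactly one orbit in $\D$. Iterating the same estimate shows that two orbit segments in $\D$, defined and with equal signs for $|j-n|\le k$, satisfy
\begin{equation}\label{eq:local}
\|P_n-P'_n\|\le\kappa^k\operatorname{diam}\D.
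\end{equation}
Therefore $\omega\mapsto P_0$ is a homeomorphism conjugating the full shift to $g|_{\Lambda_g}$, and $\Lambda_g$ is transitive. The fixed points of $T$ for $f$ and for $g$ differ by $O(\epsilon)$, so $\Lambda_g$ is the continuation of $\Lambda$.

Finally, suppose that a point has its forward orbit in $\D$, with signs $(\omega_n)_{n\ge0}$. Let $T$ act on sequences indexed by $n\ge0$, with the second component of $(TP)_0$ replaced by a constant $y_0\in I$. This is again a contraction, and its fixed point depends continuously on $y_0$. Hence the points whose forward orbits stay in $\D$ with these signs form an arc in $\D$. Extending the signs to $n<0$ gives a point $P^*\in\Lambda_g$ on this arc. By \eqref{eq:local} the arc lies in $W^s(P^*)$, and so it lies in $\Wloc(P^*)$.
\end{proof}

\section{Curves for the H\'enon-like system}\label{sec:curves}

We now define the blender. For a $C^1$ graph $\gamma(t)=(t,Y(t),Z(t))$ over $I$, write $f(\gamma(t))=(X(t),t,W(t))$, so that
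\[
X(t)=t^2+0.3Y(t)-9.5,\qquad W(t)=\xi Z(t)+t.
\]
We fix the constants
\begin{gather*}
p_+=3.43,\qquad p_-=3.73,\qquad q_+=-2.43,\qquad q_-=-2.73,\\
A=\frac{p_+}{\xi-1},\qquad B=\frac{-q_-}{\xi-1}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:constants}
p_--q_+=6.16=(\xi-1)(A+B),\qquad A+B\ge\frac{6.16}{0.716}>8.603.
\end{equation}

\begin{deff}\label{def:family}
The graph $\gamma$ is \textit{admissible of sign} $\sigma\in\{+,-\}$ if, throughout $I$,
\begin{itemize}
\item[(a)] $\sigma Y>0$ and $|Y^2-t-9.5|\le1.15$;
\item[(b)] $0\le\sigma Y'\le\frac13$ and $0\le\sigma Z'\le\frac12$;
\item[(c)] $2YZ'\le1.365$, in the case $\sigma=+$.
\end{itemize}
The family $\Gamma$ consists of the admissible graphs, of either sign $\sigma$, that satisfy
\begin{equation}\label{eq:between}
W(p_\sigma)\ge-A\qquad\text{and}\qquad W(q_\sigma)\le B.
\end{equation}
\end{deff}

This family is non-empty, since it contains $t\mapsto(t,\sqrt{t+9.5},0)$. Put $J_+=[2,4]$ and $J_-=[-4,-2]$. Conditions (a) and (b) give, for $\tau\in\{+,-\}$,
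\begin{equation}\label{eq:basic}
|Y|<3.83\ \text{ and }\ 0.1\le W'\le1.9\ \text{ on }I,\qquad 3.9\le\tau X'\le8.1\ \text{ on }J_\tau.
\end{equation}
Every member of $\Gamma$ lies in $\Dh$. Indeed, since $A,B<R$, the inequalities \eqref{eq:between} imply $Z(p_\sigma)\ge-R$ and $Z(q_\sigma)\le R$, while $Z$ varies by at most $4$ on $I$.

\begin{lemma}\label{lemma:branches}
Let $\gamma\in\Gamma$, $g\in\F$ and $\tau\in\{+,-\}$. The part of $g(\gamma(J_\tau))$ with $x\in I$ is an admissible graph $\gamma^g_\tau$ of sign $\tau$. Moreover, $\gamma^g_\tau=\gamma^f_\tau+O(\epsilon)$ uniformly on $I$.
\end{lemma}

\begin{proof}
First let $g=f$. By \eqref{eq:basic}, $X$ is strictly monotone on $J_\tau$, with $X(2\tau)<-4.3$ and $X(4\tau)>5.3$. It therefore has a $C^1$ inverse branch $t_\tau:I\to J_\tau$, and
\begin{equation}\label{eq:branch}
\gamma^f_\tau(x)=\bigl(x,\ t_\tau(x),\ W(t_\tau(x))\bigr).
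\end{equation}
We check (a)--(c) at each point $(x,y,z)=f(\gamma(t))$ with $t\in J_\tau$. For (a), we have $\tau y\ge2$ and $|y^2-x-9.5|=0.3|Y(t)|<1.149$. For (b), the slopes are $dy/dx=1/X'$ and $dz/dx=W'/X'$, so
\[
\frac1{8.1}\le\tau\frac{dy}{dx}\le\frac1{3.9},\qquad
\frac{0.1}{8.1}\le\tau\frac{dz}{dx}\le\frac{1.9}{3.9}.
\]
For (c), we must bound $2y\,dz/dx=2tW'/X'$ when $t\ge2$. If $\gamma$ has sign $-$, then $W'\le1$ and $X'\ge2t-0.1$, which gives the bound $4/3.9$. If $\gamma$ has sign $+$, then $X'\ge2t$ and $Y(t)\ge\sqrt{10.35}>3.21$. Condition (c) for $\gamma$ then gives
\[
\frac{2tW'}{X'}\le1+\xi Z'\le1+\frac{1.716\cdot1.365}{6.42}<1.3649.
\]

Thus the monotonicity of the first coordinate, the crossing of $I$, and (a)--(c) all hold with margins independent of $\gamma$ and $t$. By (b), $g\circ\gamma$ is $O(\epsilon)$-close to $f\circ\gamma$ in the $C^1$ norm, so these properties persist for small $\epsilon$. Since $|X'|\ge3.9$, the parameter in $J_\tau$ at which the first coordinate takes a given value changes by $O(\epsilon)$. This proves the last assertion.
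\end{proof}

\section{Verification and proof of Theorem~\ref{theo:henon}}\label{sec:verif}

It remains to show that one of the two branches satisfies \eqref{eq:between}.

\begin{prop}\label{prop:blender}
For every $\gamma\in\Gamma$ and $g\in\F$, at least one of $\gamma^g_+$ and $\gamma^g_-$ belongs to $\Gamma$. In particular, $\Gamma$ is a blender for $f$.
\end{prop}

\begin{proof}
Let $\gamma$ have sign $\sigma$. By Lemma~\ref{lemma:branches}, it suffices to show that $\gamma^f_+$ or $\gamma^f_-$ satisfies both inequalities in \eqref{eq:between} with margin $\delta=10^{-5}$. By \eqref{eq:branch}, the function $W$ associated with $\gamma^f_\tau$ is
\[
W_\tau(x)=\xi W(t_\tau(x))+x.
\]
Condition (a) says that $t+8.35\le Y(t)^2\le t+10.65$. Substituting in $X(t)=t^2+0.3Y(t)-9.5$ gives the following six bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|l|}
\hline
\sigma&t&Y(t)^2&Y(t)&\qquad X(t)\\
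\hline
+&p_+=3.43&\le14.08&<3.8&<3.4049<p_+\\
-&p_-=3.73&\ge12.08&<-3.4&<3.3929<p_+\\
\hline
+&q_+=-2.43&\le8.22&<2.88&<-2.7311<q_-\\
-&q_-=-2.73&\ge5.62&<-2.3&<-2.7371<q_-\\
\hline
+&2.47&\ge10.82&>3.25&>-2.4241>q_+\\
+&-3.55&\ge4.8&>2.1&>3.7325>p_-\\
\hline
\end{array}
\]
Recall that $X$ increases on $J_+$ and decreases on $J_-$, and that $W$ increases on $I$.

\medskip
\noindent\textit{Each branch satisfies one inequality.}
The first four rows give $X(p_\sigma)<p_+-10^{-3}$ and $X(q_\sigma)<q_--10^{-3}$. Since $|X'|\le8.1$, it follows that
\[
t_+(p_+)>p_\sigma+10^{-4},\qquad t_-(q_-)<q_\sigma-10^{-4}.
\]
Using $W'\ge0.1$ and \eqref{eq:between}, we obtain
\begin{equation}\label{eq:outer}
\begin{aligned}
W_+(p_+)&>-\xi A+p_++\delta=-A+\delta,\\
W_-(q_-)&<\xi B+q_--\delta=B-\delta.
\end{aligned}
\end{equation}

\medskip
\noindent\textit{One branch satisfies both.}
Put $s=t_+(q_+)$ and $r=t_-(p_-)$. We claim that
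\begin{equation}\label{eq:overlap}
W(s)-W(r)<8.6.
\end{equation}
If $\sigma=-$, then $W'\le1$ and $0<s-r\le8$, so the claim holds. If $\sigma=+$, the last two rows of the table give $-3.55<r<s<2.47$. By (a) and (c),
\begin{align*}
W(s)-W(r)&\le\int_{-3.55}^{2.47}\Bigl(1+\frac{1.365\,\xi}{2\sqrt{t+8.35}}\Bigr)\,dt
=6.02+1.365\,\xi\,\bigl(\sqrt{10.82}-\sqrt{4.8}\bigr)\\
&<6.02+1.365\cdot1.716\cdot(3.29-2.19)<8.6.
\end{align*}
This proves the claim. Now \eqref{eq:constants} and \eqref{eq:overlap} yield
\[
\bigl(B-W_+(q_+)\bigr)+\bigl(W_-(p_-)+A\bigr)=\xi\bigl(A+B-W(s)+W(r)\bigr)>0.003.
\]
Hence $W_+(q_+)<B-\delta$ or $W_-(p_-)>-A+\delta$. By \eqref{eq:outer}, $\gamma^f_+$ has the required margins in the first case, and $\gamma^f_-$ has them in the second.
\end{proof}

We conclude with the usual argument of nested curves, as in \cite[Lemma~3.13]{BBD} and \cite[Proposition~2.5]{HMT}.

\begin{proof}[Proof of Theorem~\ref{theo:henon}]
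The assertions about $\Lambda$ are contained in Lemma~\ref{lemma:horseshoe}. Let $g\in\F$ and $\gamma_0\in\Gamma$. Proposition~\ref{prop:blender} provides curves $\gamma_n\in\Gamma$ with $\gamma_{n+1}\subset g(\gamma_n)$. The non-empty compact sets $g^{-n}(\gamma_n)$ decrease, so they share a point $P\in\gamma_0$.

The forward orbit $(x_n,y_n,z_n)$ of $P$ stays in $\Dh$. If $|z_n|>R$ for some $n$, then \eqref{eq:x} and $(\xi-1)R=4$ give
\[
|z_{n+1}|\ge\xi|z_n|-3.9-\epsilon>|z_n|+0.09.
\]
By induction the orbit would be unbounded, which is impossible. So the orbit stays in $\D$, and Lemma~\ref{lemma:horseshoe} shows that $P\in\gamma_0\cap\Wloc(\Lambda_g)$. Thus $\Gamma$ is a hyperbolic blender for $f$ and $\Lambda$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The constants have a simple origin, which the proof does not rely on. The two fixed points of $f$ have first coordinates close to $3.45$ and $-2.75$. The numbers $p_\sigma$ and $q_\sigma$ approximate the values of $x$ at which a curve of sign $\sigma$ crosses their local stable manifolds, in projection to the $xy$-plane. The numbers $-A$ and $B$ approximate the heights of the fixed points. In this sense \eqref{eq:between} is an explicit substitute for the condition of lying between the two stable manifolds in \cite{BD12}.

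The upper bound on $\xi$ comes from comparing \eqref{eq:overlap} with \eqref{eq:constants}. A numerical computation by C'Julio, reported in \cite[Section~8]{HMT}, finds a gap in the projected stable manifold at $\xi\approx1.7285$. This suggests that our estimates lose little, but we make no claim for $\xi>1.716$. Our constants are also specific to the parameters $(a,b,c)$ of Theorem~\ref{theo:henon}, whereas the algorithm of \cite{HMT} is designed for systems about which little is known in advance.

\end{document}
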